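\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[Asymptotically conical Yamabe flow]{Convergence and infinite-time incompleteness of asymptotically conical Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of the Yamabe flow on every asymptotically conical manifold of dimension at least three, with any number of ends and arbitrary links. After division by an explicit function of time, the flow converges to a metric of constant scalar curvature. A spectral condition decides along which ends the limit is incomplete. Each such end is lost through a neckpinch in infinite time, whose profile and rate we identify.
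\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of the Yamabe flow
\begin{equation}\label{flow}
\partial_t g_t=-\scal(g_t)g_t
\end{equation}
on noncompact manifolds. Takahashi and Yamamoto \cite{TY} found a flow on $\R^n\setminus\{0\}$ which is complete at all times and has an incomplete limit. Their initial metric has two conical ends. Our main theorem treats all manifolds with conical ends, without symmetry and without a sign condition on the curvature. It says that the rescaled flow always converges, and it says exactly when and how completeness is lost. We first recall the background.

\subsection{Compact Yamabe flow}
Hamilton \cite{H} proposed \eqref{flow} as a way of deforming an arbitrary metric to a conformal metric of constant scalar curvature. On closed manifolds, convergence of the volume normalized flow was proved in increasing generality by Chow \cite{C}, Ye \cite{Y}, Schwetlick and Struwe \cite{SS} and Brendle \cite{B05,B07}; the last work relies on the positive mass theorem. The analysis splits into three cases, according to the sign of the conformal Laplacian.

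\subsection{Noncompact Yamabe flow}
On a noncompact manifold there is no preferred normalization, and completeness can change along the flow. It can be gained at once \cite{GT,S}, lost in finite time \cite{DS}, or lost in the limit \cite{TY}. The last phenomenon is called \emph{infinite-time incompleteness}. The curvature can also blow up in infinite time \cite{CD}.

The closest convergence theorems are the following. Isenberg, Mazzeo and Sesum \cite{IMS} proved that on an asymptotically conical surface of negative Euler characteristic the rescaled flow tends to a complete hyperbolic metric. For $n\geq3$, the asymptotically flat case was studied by Cheng and Zhu \cite{CZ} and Ma \cite{M}. Chen and Wang \cite{CW} then proved convergence, in global norms, when the Yamabe constant is positive. When it is nonpositive, Carron, Chen and Wang \cite{CCW} proved that the rescaled flow tends to a solution of the Yamabe problem on a compactification. These theorems concern a Euclidean end. They do not address general cones, nor the competition between different cones which is behind the example of \cite{TY}.

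\subsection{Main result}
Let $(M,g_0)$ be a smooth connected Riemannian manifold without boundary, of dimension $n\geq3$. We call it \emph{asymptotically conical} if the complement of a compact set is a disjoint union of ends $E_i\cong(r_0,\infty)\times L_i$, $1\leq i\leq N$, $N\geq1$, with closed connected links $(L_i,h_i)$, and if for some $\delta>0$
\begin{equation}\label{AC}
|\nabla^j(g_0-dr^2-r^2h_i)|=O(r^{-\delta-j})\quad\text{on }E_i,\qquad 0\leq j\leq3.
\end{equation}
Here the norm and the connection are those of the cone. Let $\mu_i$ be the lowest eigenvalue of
\[
-\Delta_{h_i}+\frac{n-2}{4(n-1)}\scal(h_i),
\]
and let $\phi_i>0$ be its eigenfunction with $\int_{L_i}\phi_i^2=1$. This operator also governs the Yamabe problem on cylindrical ends \cite{AB}. Put $\mu:=\min_i\mu_i$. When they are real, put $\nu_i:=\sqrt{\mu_i}$ and $\nu:=\sqrt\mu$. A Euclidean end has $\nu_i=(n-2)/2$.

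Let $P_g:=-\Delta_g+\frac{n-2}{4(n-1)}\scal(g)$. We say that $(M,g_0)$ is of \emph{negative type} if $P_{g_0}$ is not nonnegative on $C_0^\infty(M)$. It is of \emph{positive type} if $P_{g_0}\geq0$ has a positive Green function, and of \emph{null type} otherwise. The type is a conformal invariant. In the null and positive types we have $\mu\geq0$ (Lemma \ref{linear}). For $t>1$, define
\begin{equation}\label{Lambda}
\Lambda(t):=\begin{cases}
t&\text{negative type},\\
t(\log t)^{-2}&\text{null type, }\nu=0,\\
t^{1-\frac{2\nu}{n+2}}&\text{null type, }0<\nu<\frac{n+2}{2},\\
(\log t)^{\frac4{n+2}}&\text{null type, }\nu=\frac{n+2}{2},\\
1&\text{null type, }\nu>\frac{n+2}{2},\\
t(\log t)^{-\frac{2n}{n-2}}&\text{positive type, }\nu=0,\\
t^{1-\frac{2\nu}{n-2}}&\text{positive type, }\nu>0.
\end{cases}
\end{equation}
In the negative and null types, we call $E_i$ a \emph{closing end} if $\mu_i>0$. In the positive type, we call $E_i$ a closing end if $\mu_i>\mu$.

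\begin{theorem}\label{main}
Let $(M,g_0)$ be asymptotically conical, of dimension $n\geq3$.
\begin{enumerate}[\rm(1)]
\item There is a Yamabe flow $g_t$, $t\in[0,\infty)$, starting from $g_0$, and each $g_t$ is complete. Every smooth Yamabe flow starting from $g_0$ agrees with it.
\item As $t\to\infty$, $\Lambda(t)^{-1}g_t$ converges in $C^\infty_\loc(M)$ to a Riemannian metric $g_\infty$. Its scalar curvature is $-1$ in the negative type and $0$ otherwise.
\item The metric $g_\infty$ is incomplete along $E_i$ if and only if $E_i$ is a closing end.
\item Let $\Psi_\lambda(r,y):=(\lambda r,y)$ on $E_i$. As $\lambda\to\infty$, $\lambda^{-2}\Psi_\lambda^*g_{\lambda^2t}$ converges in $C^2_\loc$ to the unique Yamabe flow on $(0,\infty)\times L_i$ starting from the cone. This flow is a self-similar expander.
\item Let $E_i$ be a closing end, and put
\[
\rho_i(t):=\Bigl(\Lambda(t)\,t^{1-\frac{2\nu_i}{n-2}}\Bigr)^{1/4}.
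\]
There are radii $1\ll r_i(t)\ll\sqrt t$ such that, in the coordinate $\sigma=\log(r/r_i(t))$, the metric $\rho_i(t)^{-2}g_t$ converges in $C^2_\loc(\R\times L_i)$ to a positive multiple of the complete scalar flat neck
\begin{equation}\label{neck}
\bigl(\cosh(\nu_i\sigma)\,\phi_i\bigr)^{\frac4{n-2}}(d\sigma^2+h_i).
\end{equation}
In particular, $t\sup_M|\Rm(g_t)|\to\infty$. If moreover $\mu>0$ and $\mu_i=\max_j\mu_j$, then $\sup_M|\Rm(g_t)|\asymp\rho_i(t)^{-2}$ for large $t$.
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio lies between two positive constants.

The theorem characterizes infinite-time incompleteness in this class. The flow converges, with no rescaling, to an incomplete metric in exactly two situations:
\begin{itemize}
\item the type is positive, $\nu=(n-2)/2$, and the $\mu_i$ are not all equal;
\item the type is null and $\nu>(n+2)/2$.
\end{itemize}
If rescaling is allowed, incompleteness is the rule for several ends with $\mu>0$: the limit is complete only if the type is positive and all the $\mu_i$ coincide. In the positive type the conformal class always contains complete scalar flat metrics (Lemma \ref{linear}), but the flow keeps only the ends with the smallest $\mu_i$.

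The example of \cite{TY} is of positive type. It has a Euclidean end, and an end whose link is a round sphere of radius $\frac{2\lambda}{n+2}-1$, where $\frac{n+2}2<\lambda<n+2$. Theorem \ref{main} recovers its convergence. It also shows that the second end is cut off by a Schwarzschild neck, with
\[
\sup_M|\Rm(g_t)|\asymp t^{\frac{n+2-\lambda}{2\lambda-n-2}}.
\]
Finally, convergence can fail if the right hand side of \eqref{AC} is only $o(r^{-j})$; see Subsection \ref{sharp}.

\subsection{Reduction to a fast diffusion equation}
Set
\[
k:=\frac{n-2}2,\qquad p:=\frac{n+2}{n-2}=1+\frac2k,\qquad \beta:=\frac{pk}2=1+\frac k2.
\]
We may assume $r_0>1$. Extend $r$ to a smooth function $r\geq1$ on $M$, and put $s:=\log r$ and $\hat g:=r^{-2}g_0$. On $E_i$ we have $\hat g=ds^2+h_i+O(e^{-\delta s})$, with three derivatives. Write $P:=P_{\hat g}$ and
\begin{equation}\label{gv}
g_t=v(\,\cdot\,,c_*t)^{2/k}\hat g,\qquad c_*:=\frac{(n-1)(n+2)}{n-2}.
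\end{equation}
The transformation law of the scalar curvature turns \eqref{flow} into
\begin{equation}\label{E}
\partial_tv^p+Pv=0,\qquad v(\,\cdot\,,0)=v_0:=e^{ks}.
\end{equation}
The same problem on the cylinder $\cC_i:=(\R\times L_i,ds^2+h_i)$ describes the flow starting from the exact cone.

\subsection{Organization of this paper}
Section \ref{analysis} contains the analysis of \eqref{E}. Section \ref{geometry} deduces Theorem \ref{main} from it and gives the counterexample mentioned above.

\section{Long time behavior in the fast diffusion equation}\label{analysis}

In this section $X$ is $(M,\hat g)$ or one of the cylinders $\cC_i$, and $P$ is its conformal Laplacian. Solutions of \eqref{E} are smooth positive functions on $X\times[0,T)$. The letters $c,C$ denote positive constants independent of time, and $\delta>0$ may be decreased. We use the variables
\[
\tau:=\tfrac12\log t,\qquad f(\,\cdot\,,\tau):=t^{-k/2}v(\,\cdot\,,t),\qquad A(\tau):=(\Lambda(t)/t)^{k/2}.
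\]
For large $\tau$ we have $A\leq1$ and $|A'|\leq CA$. The equation for $f$ and its stationary version are
\begin{gather}
\tfrac12\partial_\tau f^p+Pf+\beta f^p=0,\label{F}\\
PU+\beta U^p=0.\label{St}
\end{gather}

\begin{theorem}\label{pde}
Problem \eqref{E} on $M$ has a solution for all $t\geq0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\partial_\tau f\leq0$. Moreover, $v\asymp e^{ks}$ where $s\geq\tau$, and $ce^{C(s-\tau)}\leq f\leq C$ where $s\leq\tau$.
\item On $E_i$, as $\lambda\to\infty$, the functions $e^{-k\lambda}v(s+\lambda,y,e^{2\lambda}t)$ converge in $C^2_\loc(\cC_i)$, locally uniformly in $t\geq0$, to a solution $V_i=t^{k/2}W_i(s-\tau,y)$ of \eqref{E} on $\cC_i$. If $\mu_i>0$, then $e^{-\nu_i\sigma}W_i(\sigma,\cdot)\to a_i\phi_i$ as $\sigma\to-\infty$, for some $a_i>0$.
\item $f/A\to H$ in $C^\infty_\loc(M)$ as $\tau\to\infty$. Here $H>0$ solves \eqref{St} in the negative type and $PH=0$ otherwise.
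\item On a closing end, $e^{\nu_is}H\to d_i\phi_i$ as $s\to\infty$, for some $d_i>0$. On any other end, $H\geq cs^{-k}$.
\item On a closing end, as $s\to\infty$ and $\tau-s\to\infty$,
\[
f=(1+o(1))\bigl(d_iA(\tau)e^{-\nu_is}+a_ie^{\nu_i(s-\tau)}\bigr)\phi_i.
\]
\item If $\mu>0$, then $f\asymp Ae^{-\nu_is}+e^{\nu_i(s-\tau)}$ on $E_i\cap\{s\leq\tau\}$ for every $i$ and large $\tau$.
\end{enumerate}
\end{theorem}

For radial singular solutions in Euclidean space, infinite-time blow-down was discovered by V\'azquez and Winkler \cite{VW}, and self-similar solutions and convergence to them were studied by Hui and Kim \cite{HK}. Matching a self-similar outer region to a stationary inner region is a familiar scheme; see \cite{BQV} for the porous medium equation. The main work here is to carry it out when $P\geq0$, with several competing outer regions. The amplitude $A$ is then fixed by the tails of the $W_i$, by a balance of mass, or by a system of ordinary differential equations, according to the case.

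We also need uniqueness with no condition at infinity.

\begin{theorem}\label{unique}
Two solutions of $\partial_tv^p+Pv=0$ on $X\times[0,T)$ with the same initial values coincide.
\end{theorem}

Its proof starts from the time-integrated Kato inequality of Herrero and Pierre \cite{HP}, which is also used in \cite{TY}. The passage to a semilinear elliptic inequality follows an idea of Grillo, Muratori and Punzo \cite{GMP}. We add a singular weight in time to handle operators that are not nonnegative.

\subsection{Existence and monotonicity}
The space $X$ is covered by coordinate balls of a fixed size in which the metric is uniformly controlled in $C^3$. We freely use the comparison principle on compact domains, the Harnack inequalities and the Schauder estimates.

Since $\lambda^{-1}v(x,t+\lambda^{p-1}t')$ solves the same equation in $(x,t')$, the theory of uniformly parabolic equations gives the following fact for such a ball $\mathcal B$.
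\begin{itemize}
\item[(R)] Suppose that $v\asymp\lambda$ on $\mathcal B\times[0,t]$, or that $v\asymp\lambda$ on $\mathcal B\times[t/2,t]$ and $\lambda^{p-1}\leq Ct$. Then $v(\cdot,t)/\lambda$ is bounded in $C^{2,\alpha}$ on a smaller ball. It is bounded in every $C^j$ if $\mathcal B$ stays in a compact set.
\end{itemize}

\begin{lemma}\label{exist}
Problem \eqref{E} on $X$ has a solution for all $t\geq0$ which satisfies {\rm(i)}.
\end{lemma}

\begin{proof}
Let $v_j$ solve the equation on $\Omega_j:=\{|s|<j\}$ with initial and boundary values $v_0$. It exists for all time. Indeed, a large multiple of $(1+t)^{k/2}$ is a supersolution, and a small multiple of the solution of $(-\Delta+C)\psi=0$, $\psi|_{\partial\Omega_j}=1$, is a positive subsolution.

We use the scaling argument of B\'enilan and Crandall \cite{BC}. For $\lambda\geq1$, the function $\lambda^{-k/2}v_j(x,\lambda t)$ is a solution with smaller data. Hence $\partial_\tau f_j\leq0$, and \eqref{F} gives
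\begin{equation}\label{super}
(P+\beta f_j^{p-1})f_j\geq0.
\end{equation}

Identify the coordinate ball about a point $x$ with $\{|x'|<1\}$, and let $\varrho:=1-|x'|^2$. Then $P\varrho^{-k}\geq-C\varrho^{-kp}$. Also $P\varrho^2\leq C\varrho^{2p}$, because $P\varrho^2<0$ near the boundary. For suitable constants, $C(e^{2s(x)}+t)^{k/2}\varrho^{-k}$ is therefore a supersolution and $c(e^{2s(x)}-Ct)_+^{k/2}\varrho^2$ is a subsolution. For large $j$ we obtain, at $x$,
\begin{equation}\label{rough}
c(e^{2s}-Ct)_+^{k/2}\leq v_j\leq C(e^{2s}+t)^{k/2}.
\end{equation}
This gives the upper bounds in (i), and the lower bound in a region $s\geq\tau+C_0$. Any other point is joined to this region by a chain of at most $C(1+|\tau-s|)$ balls on which $f_j\leq C$. The weak Harnack inequality for \eqref{super}, applied along the chain, gives the remaining lower bounds. A subsequence of $v_j$ now converges to the required solution, which inherits \eqref{super} and \eqref{rough}.
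\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{liouville}
Let $Q$ be $P$ plus a continuous potential, and assume $Q\geq0$ on $C_0^\infty(X)$. If $\psi\geq0$ is locally Lipschitz and $Q\psi+c\psi^p\leq0$ weakly on $X$, then $\psi=0$.
\end{lemma}

\begin{proof}
Test with $\eta^n\psi$, where $\eta$ is a cutoff function. Since the quadratic form of $Q$ is nonnegative at $\eta^{n/2}\psi$, we get
\begin{equation}\label{energy}
c\int\eta^n\psi^{p+1}\leq\frac{n^2}4\int\psi^2\eta^{n-2}|\nabla\eta|^2.
\end{equation}
As $p+1=2n/(n-2)$, Young's inequality yields $\int\eta^n\psi^{p+1}\leq C\int|\nabla\eta|^n$. For $\eta=\eta_0(s/R)$ the right hand side is $O(R^{1-n})$. Let $R\to\infty$.
\end{proof}

\begin{lemma}\label{stationary}
If $P\geq0$ on $X$, then \eqref{St} has no positive solution, and we put $U:=0$. Otherwise it has exactly one positive solution $U$, which is bounded. In both cases $P+\beta U^{p-1}\geq0$, and every solution of $\partial_tv^p+Pv=0$ satisfies $v\geq t^{k/2}U$. For the solution of Lemma \ref{exist}, $f\to U$ locally uniformly.
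\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{liouville}. Suppose that $P$ is not nonnegative. Then it has a negative first Dirichlet eigenvalue on some $\Omega_{j_0}$. A small multiple of the eigenfunction, extended by zero, is a subsolution of \eqref{St}, and a large constant is a supersolution. Between them lie solutions $U_j$ on $\Omega_j$ with zero boundary values. A subsequence converges to a bounded positive solution $U$. Comparison with $t^{k/2}U_j$ gives $v\geq t^{k/2}U$.

The operator $Q=P+\beta U^{p-1}$ is nonnegative because $QU=0$. If $\tilde U$ is another positive solution, then on $\{\tilde U>U\}$
\[
Q(\tilde U-U)=-\beta\tilde U(\tilde U^{p-1}-U^{p-1})\leq-c(\tilde U-U)^p.
\]
Kato's inequality and Lemma \ref{liouville} give $\tilde U\leq U$. By symmetry $\tilde U=U$.

Finally, let $F_\tau:=\int_\tau^{\tau+1}f\,d\tau'$. By \eqref{F}, $PF_\tau$ is locally bounded as $\tau\to\infty$. Thus $F_\tau$ is locally equicontinuous, and it decreases locally uniformly to a limit. So does $f$, since $F_\tau\leq f(\cdot,\tau)\leq F_{\tau-1}$. The limit solves \eqref{St} and is at least $U$, so it equals $U$.
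\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $v_1,v_2$ be the solutions. We may assume that they are smooth up to a finite time $T$. Put $w:=\int_0^t|v_1-v_2|\,dt'$. Integrating Kato's inequality in time gives
\[
Pw+|v_1^p-v_2^p|\leq0.
\]
We have $|v_1^p-v_2^p|\geq w_t^p$, and Lemma \ref{stationary} gives $|v_1^p-v_2^p|\geq p\,tU^{p-1}w_t$. Fix $\gamma\in(\beta/p,\beta)$ and put $\eps:=1-\beta/(p\gamma)>0$. A convex combination of the two bounds shows that
\begin{equation}\label{wineq}
Pw+\frac\beta\gamma\,tU^{p-1}w_t+\eps w_t^p\leq0.
\end{equation}

The equation determines all time derivatives at $t=0$, so $v_1-v_2$ vanishes there to infinite order, locally uniformly with its gradient. Hence $\psi:=\int_0^Tt^{-\gamma-1}w\,dt$ is locally Lipschitz. Integration by parts and H\"older's inequality give
\[
\gamma\psi\leq\int_0^Tt^{-\gamma}w_t\,dt\leq\Bigl(\int_0^Tt^{-\gamma-1}w_t^p\,dt\Bigr)^{\frac1p}\Bigl(\int_0^Tt^{\frac k2-\gamma}dt\Bigr)^{1-\frac1p}.
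\]
The last integral is finite because $\gamma<\beta$. Multiplying \eqref{wineq} by $t^{-\gamma-1}$ and integrating, we obtain $(P+\beta U^{p-1})\psi+c\psi^p\leq0$. Lemma \ref{liouville} gives $\psi=0$.
\end{proof}

Let $V_i$ be the solution of \eqref{E} on $\cC_i$. The rescaling in (ii) preserves this problem, so uniqueness gives $V_i=t^{k/2}W_i(s-\tau,y)$ with $W_i:=V_i(\cdot,1)$. The rescaling also preserves the bounds in (i). By (R), the rescalings of the solution on $M$ subconverge to solutions of \eqref{E} on $\cC_i$, hence to $V_i$. This proves the first part of (ii).

\subsection{Estimates on the ends}
We call a positive function $u$ \emph{tame} if $|\nabla u|+|\nabla^2u|\leq Cu$. By the Harnack and Schauder estimates, positive solutions of $Pu=0$ and bounded positive solutions of \eqref{St} are tame away from the boundary of their domain. For a tame function on a part of $E_i$, put $Y(s):=\int_{L_i}u(s,\cdot)\phi_i$. Then $u\asymp Y$ and
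\begin{equation}\label{Y}
Y''=(\mu_i+e(s))Y-\int_{L_i}(Pu)\phi_i,\qquad |e(s)|\leq Ce^{-\delta s}.
\end{equation}

\begin{lemma}\label{ends}
Let $\mu_i\geq0$. Let $u$ be tame near infinity in $E_i$, with $|Pu|\leq Ce^{-\delta s}u$. Then there is $b>0$ such that one of the following holds as $s\to\infty$, with first derivatives.
\begin{itemize}
\item $e^{\nu_is}u\to b\phi_i$ exponentially fast. We then call $u$ \emph{small} on $E_i$.
\item $e^{-\nu_is}u\to b\phi_i$ if $\nu_i>0$, or $s^{-1}u\to b\phi_i$ if $\nu_i=0$. We then call $u$ \emph{large} on $E_i$.
\end{itemize}
In either case we call $b$ the coefficient of $u$.
\end{lemma}

\begin{proof}
We have $Y''=(\nu_i^2+O(e^{-\delta s}))Y$. By successive approximation, this equation has a fundamental system which agrees with $e^{\pm\nu_is}$, or with $1,s$ if $\nu_i=0$, up to exponentially small relative errors in $C^1$. This proves the alternative for $Y\phi_i$. In particular $u\leq Cse^{\gamma s}$, where $\gamma=-\nu_i$ in the first case and $\gamma=\nu_i$ in the second.

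Let $\mu'>\gamma^2$ be the second eigenvalue on $L_i$. The function $m(s):=\|u-Y\phi_i\|_{L^2(L_i)}$ satisfies $m''\geq\mu'm-Ce^{(\gamma-\delta/2)s}$ weakly. Compare it with $Ce^{(\gamma-\delta')s}+\eps e^{\sqrt{\mu'}s}$ for small $\delta'>0$, and let $\eps\to0$. This gives $m=O(e^{(\gamma-\delta')s})$. Elliptic estimates give the same bound for $u-Y\phi_i$ in $C^1$.
\end{proof}

We can now finish (ii). Let $\mu_i>0$. By Lemma \ref{stationary} on $\cC_i$, $W_i\to0$ as $\sigma\to-\infty$. Moreover,
\[
PW_i=W_i^{p-1}\bigl(\tfrac p2\partial_\sigma W_i-\beta W_i\bigr).
\]
On $\{\sigma\leq0\}$ this is a linear equation with bounded coefficients. The Harnack inequality and gradient estimates give $|\nabla W_i|\leq CW_i$. Hence $|PW_i|\leq CW_i^p$, and $W_i$ is tame by the Schauder estimates. Near $-\infty$ we get $Y''\geq\mu_iY/2$, so $W_i$ decays exponentially. Lemma \ref{ends}, in the variable $-\sigma$, gives the constant $a_i$.

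We use the following standard facts of criticality theory; see \cite{P}. In the null type, $Pu=0$ has a positive solution $H_0$, and every nonnegative weak supersolution on $M$ is a multiple of $H_0$. In the positive type, let $G$ be the minimal Green operator. For $0\leq\psi\in C_0^\infty(M)$, $G\psi$ is the least nonnegative solution of $Pu=\psi$. Both $H_0$ and $G\psi$ have minimal growth: near infinity they are bounded by a multiple of any positive supersolution defined there.

\begin{lemma}\label{linear}
Assume $P\geq0$ on $M$. Then $\mu\geq0$. In the null type, $H_0$ is small on every end. In the positive type, so is $G\psi$ for $\psi\neq0$. In the positive type there are also positive solutions $H_1,\dots,H_N$ of $Pu=0$ such that $H_i$ is large with coefficient $1$ on $E_i$ and small on the other ends. Every positive solution then equals $\sum\alpha_iH_i$, where $\alpha_i$ is its coefficient if it is large on $E_i$, and $\alpha_i=0$ otherwise.
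\end{lemma}

\begin{proof}
Testing $P$ with $\eta_0(s/R)\phi_i$, where $\eta_0\in C_0^\infty((1,2))$ and $R\to\infty$, gives $\mu_i\geq0$. Then $s^{1/2}\phi_i$ is a supersolution near infinity in $E_i$, and it grows more slowly than any large function. Hence $H_0$ and $G\psi$ are small.

In the positive type, no positive solution $u$ is small on all ends. Otherwise $G\psi-cu$ would be a smaller nonnegative solution of the equation for $G\psi$. Let $H_i$ be a limit of $G(\cdot,x_j)/G(x_0,x_j)$, with $x_j\to\infty$ in $E_i$. On another end $E_l$, the maximum principle applied to the Dirichlet Green functions of an exhaustion gives $H_i\leq Cs^{1/2}\phi_l$. So $H_i$ is small there. It must be large on $E_i$, and we normalize it.

Finally, $(u-\sum\alpha_iH_i)/\sum H_i$ tends to zero at infinity and solves an elliptic equation with no term of order zero. Hence it vanishes.
\end{proof}

On an end with $\mu_i=0$, the nonlinear term in \eqref{St} cannot be neglected.

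\begin{lemma}\label{ode}
Let $\mu_i=0$, and let $u$ be a bounded tame solution of \eqref{St} on $E_i\cap\{s_0\leq s<\ell\}$, with $s_0$ large and $\ell\leq\infty$. There is a function $\omega$ with $|\omega-1|+|\omega'|\leq Ce^{-\delta s}$ such that $z:=Y/\omega$, as a function of $\xi:=\int_{s_0}^s\omega^{-2}=s+O(1)$, satisfies
\begin{equation}\label{z}
z''=\beta\omega^3\int_{L_i}u^p\phi_i\asymp z^p.
\end{equation}
If $\sup z'\geq0$, which is automatic for $\ell=\infty$, then
\begin{equation}\label{zlow}
z'\geq-Cz^{1+1/k},\qquad z(\xi)\geq c\bigl(z(0)^{-1/k}+\xi\bigr)^{-k}.
\end{equation}
The constants do not depend on $\ell$.
\end{lemma}

\begin{proof}
With $e$ from \eqref{Y}, solve $\omega(s)=1+\int_s^\ell(s'-s)e(s')\omega(s')\,ds'$ by contraction. Then $\omega''=e\omega$, and \eqref{Y} becomes \eqref{z}. If $z'(\xi)<0$, integrate $(z'^2)'\geq Cz^pz'$ from $\xi$ to the point, possibly infinite, where $z'$ tends to zero. This gives $z'(\xi)^2\leq Cz(\xi)^{p+1}$. Thus $(z^{-1/k})'\leq C$, and \eqref{zlow} follows.
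\end{proof}

From now on $f$ is the solution on $M$. The next lemma carries information from the self-similar regions across the long cylindrical regions behind them.

\begin{lemma}\label{squeeze}
Consider either of the following situations.
\begin{enumerate}[\rm(I)]
\item The type is positive, $\nu>0$, $D_\tau:=\{s\leq\tau-\ell\}$ and $\Phi:=\sum_ia_ie^{-\nu_i\tau}H_i$.
\item $\mu_i>0$, $b>0$, $D_\tau:=E_i\cap\{\ell\leq s\leq\tau-\ell\}$ and $\Phi:=(bAe^{-\nu_is}+a_ie^{\nu_i(s-\tau)})\phi_i$.
\end{enumerate}
For every $\eps>0$ and all sufficiently large $\ell$,
\begin{align*}
\limsup_{\tau\to\infty}\max_{D_\tau}\frac f\Phi&\leq(1+\eps)\limsup_{\tau\to\infty}\max_{\partial D_\tau}\frac f\Phi,\\
\liminf_{\tau\to\infty}\min_{D_\tau}\frac f\Phi&\geq(1-\eps)\liminf_{\tau\to\infty}\min_{\partial D_\tau}\frac f\Phi.
\end{align*}
\end{lemma}

\begin{proof}
We regard \eqref{F} as the linear parabolic equation $\cL f=0$, where
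\[
\cL:=\tfrac p2f^{p-1}\partial_\tau+P+\beta f^{p-1}.
\]

First, $f$ is uniformly small on $D_\tau$ when $\ell$ is large. To see this, let $\tau_j-s(x_j)\to\infty$. If $x_j\to\infty$ in $E_i$, then (i) and (ii) give, for each fixed $\ell'$,
\[
\limsup_jf(x_j,\tau_j)\leq\limsup_jf(x_j,s(x_j)+\ell')\leq\max W_i(-\ell',\cdot).
\]
The right hand side tends to zero as $\ell'\to\infty$. Bounded sequences $x_j$ matter only in (I), and then $f\to U=0$.

In (I), let $\phi>0$ be smooth and equal to $\phi_i$ far out in each $E_i$. Put $\Theta:=e^{\nu s/2}\phi+G\psi$, with $\psi$ large on a large compact set. In (II), put $\Theta:=e^{\nu_is/2}\phi_i$. In both cases $P\Theta\geq c\Theta$ on $D_\tau$. Hence, for each fixed $m>0$,
\begin{equation}\label{theta}
\cL(e^{-m\tau}\Theta)\geq0\quad\text{on }D_\tau\text{ if }\ell\text{ is large}.
\end{equation}
In (II), also $\cL(e^{-\nu_is/2}\phi_i)\geq0$. Apply the maximum principle with one fixed large $\ell$. It gives $f\leq Ce^{\nu(s-\tau)/2}$ in (I), and $f\leq C(e^{\nu_i(s-\tau)/2}+e^{-\nu_is/2})$ in (II). For a small $\theta>0$, set
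\[
q:=e^{\theta(s-\tau)}\ \text{ in (I)},\qquad q:=e^{\theta(s-\tau)}+e^{-\theta s}\ \text{ in (II)}.
\]
Then $q\leq2e^{-\theta\ell}$, $f^{p-1}\leq Cq$ and $|\cL\Phi|\leq Cq\Phi$ on $D_\tau$, with $C$ independent of large $\ell$.

Next we construct $K$ with
\begin{equation}\label{K}
PK\geq cq\Phi,\qquad |K|+|\partial_\tau K|\leq Cq\Phi.
\end{equation}
In (II), we have $P(e^{\gamma s}\phi_i)=(\nu_i^2-\gamma^2+o(1))e^{\gamma s}\phi_i$ as $s\to\infty$. So we may take
\[
K:=\bigl(bAe^{-\nu_is}-a_ie^{\nu_i(s-\tau)}\bigr)\bigl(e^{\theta(s-\tau)}-e^{-\theta s}\bigr)\phi_i.
\]
In (I), Lemma \ref{ends} shows that $P(e^{\theta s}H_i)/(e^{\theta s}H_i)$ tends to $-\theta^2-2\theta\nu_i<0$ on $E_i$, and to $2\theta\nu_j-\theta^2>0$ on $E_j$ for $j\neq i$. Let $\chi_i$ be smooth, equal to $-1$ far out in $E_i$ and to $1$ far out in the other ends. For suitable $0\leq\psi_i\in C_0^\infty(M)$, the function $K_i:=\chi_ie^{\theta s}H_i+G\psi_i$ satisfies $PK_i\geq ce^{\theta s}H_i$. Since $G\psi_i\leq CH_i$, we may take $K:=\sum_ia_ie^{-(\nu_i+\theta)\tau}K_i$.

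By \eqref{K}, there is $C_1$ such that $\cL(\Phi+C_1K)\geq0\geq\cL(\Phi-C_1K)$ for all large $\ell$. Fix $m$ so large that $e^{-m\tau}\Theta/\Phi\to0$ uniformly on $D_\tau$. Given $\eps'\in(0,1)$, take $\ell$ so large that \eqref{theta} holds and $C_1|K|\leq\eps'\Phi$. If $f\leq\kappa\Phi$ on $\partial D_\tau$ for $\tau\geq\tau_1$, then the maximum principle gives
\[
f\leq\frac\kappa{1-\eps'}(\Phi+C_1K)+C_2e^{-m\tau}\Theta\quad\text{on }D_\tau,\ \tau\geq\tau_1,
\]
where $C_2$ is chosen to make this true at $\tau_1$. Likewise, if $f\geq\kappa\Phi$ on $\partial D_\tau$, then $f\geq\frac\kappa{1+\eps'}(\Phi-C_1K)-C_2e^{-m\tau}\Theta$. Both claims follow.
\end{proof}

\subsection{Convergence of the solution}
We prove (iii) and (iv) case by case. By (R), it suffices for (iii) to prove convergence in $L^1_\loc$ together with $f\asymp A$ on compact sets.

\begin{lemma}
In the negative type, {\rm(iii)} and {\rm(iv)} hold with $H=U$.
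\end{lemma}

\begin{proof}
Convergence is part of Lemma \ref{stationary}. We apply \eqref{Y} to $U$. If $\mu_i>0$, then $Y$ is bounded and $Y''\geq\mu_iY/2$ near infinity. So $U$ decays exponentially, and it is small by Lemma \ref{ends}. If $\mu_i=0$, then $U\geq cs^{-k}$ by \eqref{zlow}. If $\mu_i<0$, then $U\geq c$. Otherwise, by tameness, $Y$ would be small on arbitrarily long intervals far out. There $Y''\leq\mu_iY/2$, which is impossible for a positive function by Sturm's theorem.
\end{proof}

\begin{lemma}\label{positive}
In the positive type with $\nu>0$, {\rm(iii)} and {\rm(iv)} hold with $H=\sum_{\nu_i=\nu}a_iH_i$.
\end{lemma}

\begin{proof}
Use Lemma \ref{squeeze}(I). On $E_i\cap\partial D_\tau$, the ratio $f/\Phi$ tends to $e^{\nu_i\ell}W_i(-\ell,\cdot)/(a_i\phi_i)$ as $\tau\to\infty$, and this tends to $1$ as $\ell\to\infty$. Hence
\begin{equation}\label{global}
f=(1+o(1))\sum_ia_ie^{-\nu_i\tau}H_i\quad\text{as }\tau-s\to\infty.
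\end{equation}
Since $A=e^{-\nu\tau}$, the claims follow from Lemma \ref{linear}.
\end{proof}

In the null type, we write $b_i$ for the coefficient of $H_0$ on $E_i$.

\begin{lemma}\label{null}
In the null type with $\nu>0$, {\rm(iii)} and {\rm(iv)} hold with $H=\alpha H_0$, where
\[
\alpha^p\int_MH_0^{p+1}=\mathfrak m:=\begin{cases}
\frac{4\nu}{k+2-\nu}\sum_{\nu_i=\nu}a_ib_i&\text{if }\nu<k+2,\\[2pt]
\frac12\sum_{\nu_i=\nu}b_i\int_{L_i}\phi_i&\text{if }\nu=k+2,\\[2pt]
\int_MH_0v_0^p&\text{if }\nu>k+2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $B:=\Lambda^{k/2}$, so that $f/A=v/B$. In the three cases, $B^p$ equals $t^{(k+2-\nu)/2}$, $\log t$ and $1$. Let $\chi_0$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For fixed $t$ and $\ell$, let $\chi:=\chi_0(s-\tau+\ell)$. Equation \eqref{E} gives
\begin{equation}\label{mass}
\int\chi H_0v(t)^p=\int\chi H_0v_0^p+\int_0^t\!\!\int v\,(H_0\Delta\chi+2\nabla H_0\cdot\nabla\chi)\,dt'.
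\end{equation}
We claim that
\begin{equation}\label{masslim}
\lim_{\ell\to\infty}\lim_{t\to\infty}B^{-p}\int\chi H_0v(t)^p=\mathfrak m.
\end{equation}
By (ii), $E_i$ contributes $t^{(k+2-\nu_i)/2}(b_iF_i(\ell)+o(1))$ to the last term of \eqref{mass}, where
\[
F_i(\ell):=\int_0^1\!\!\int_{\cC_i}V_i(\sigma,y,t')\,e^{-\nu_i\sigma}\phi_i\,(\chi_0''-2\nu_i\chi_0')(\sigma+\ell)\,d\sigma\,dy\,dt'.
\]
If $\nu\geq k+2$, this contribution is $o(B^p)$. Then \eqref{masslim} follows from $H_0v_0^p\sim b_ie^{(k+2-\nu_i)s}\phi_i$.

If $\nu<k+2$, the first term on the right of \eqref{mass}, divided by $B^p$, has a limit of size $O(e^{-(k+2-\nu)\ell})$. Let $\nu_i=\nu$. By (i), the times $t'\leq e^{-2\ell}$ contribute $O(e^{-(k+2-\nu)\ell})$ to $F_i(\ell)$. For later times, $V_ie^{-\nu\sigma}\leq Ct'^{(k-\nu)/2}$, and $V_ie^{-\nu\sigma}\to a_it'^{(k-\nu)/2}\phi_i$ as $\sigma\to-\infty$. Dominated convergence gives $F_i(\ell)\to2\nu a_i\int_0^1t'^{(k-\nu)/2}dt'$. This proves \eqref{masslim}.

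In particular, $v/B$ is bounded in $L^p_\loc$ for large $t$. The function $w:=\int_0^tv\,dt'$ satisfies $Pw=v_0^p-v^p\leq v_0^p$. Since $B$ is nondecreasing, the local maximum principle gives $w\leq CtB$ on compact sets. The monotonicity in (i) gives $v\leq\beta w/t$. Hence $v\leq CB$ on compact sets, and Lemma \ref{squeeze}(II) yields
\[
v\leq C\bigl(BH_0+t^{k/2}e^{\nu_i(s-\tau)}\bigr)\quad\text{on }E_i\cap\{s\leq\tau\}.
\]
For large $R$ it follows that
\begin{equation}\label{tail}
B^{-p}\int_{\{s\geq R\}}\chi H_0v^p\leq C\int_{\{s\geq R\}}H_0^{p+1}+Ce^{-(p-1)\nu\ell}.
\end{equation}

By \eqref{super}, $v/B$ is a locally bounded supersolution of $P+\beta f^{p-1}$, and $f\to0$ locally uniformly. By Caccioppoli's inequality it is bounded in $W^{1,2}_\loc$. Along any sequence of times tending to infinity, it subconverges in $L^p_\loc$ to a nonnegative supersolution of $P$, that is, to some $\alpha H_0$. Now \eqref{masslim} and \eqref{tail} give $\alpha^p\int H_0^{p+1}=\mathfrak m$. Thus $\alpha$ is positive and independent of the sequence. The weak Harnack inequality gives $v\geq cB$ on compact sets.
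\end{proof}

It remains to treat $P\geq0$ with $\nu=0$. Let $I:=\{i:\mu_i=0\}$. We first solve an elliptic problem.

\begin{lemma}\label{elliptic}
Assume $P\geq0$ and $\nu=0$, and fix $\gamma>0$. For large $\tau$, cut each end $E_i$ at $s=\ell_i(\tau)$, where $\ell_i/\tau\to1$ for $i\in I$ and $\ell_i\geq\sqrt\tau$ for $i\notin I$. Let $u=u_\tau$ be the positive solution of \eqref{St} on the resulting compact domain with boundary value $\gamma$. Then, locally uniformly as $\tau\to\infty$,
\[
\tau^{k+1}u\to\sum_{i\in I}c_iH_i\ \text{ in the positive type},\qquad \tau^ku\to c_0H_0\ \text{ in the null type}.
\]
The constants $c_i,c_0$ are positive and independent of $\gamma$ and of the $\ell_i$. Moreover, $u\geq c\tau^{-k-1}$ on the ends with $i\in I$, and $u\geq c\tau^{-k-1}e^{-Cs}$ everywhere.
\end{lemma}

\begin{proof}
The solution exists by the method of sub- and supersolutions, and it is bounded uniformly in $\tau$. By the Schauder estimates up to the boundary, it is uniformly tame. We pass to subsequences freely; the limits will turn out to be unique. Fix $x_0$ and put $u_*:=u(x_0)$. Lemma \ref{liouville} shows that $u_*\to0$. Hence $u/u_*$ converges to a positive solution $\tilde H$ of $P\tilde H=0$.

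For $i\notin I$, \eqref{Y} gives $Y''\geq\mu_iY/4$ for large $s$. Therefore
\begin{equation}\label{others}
u\leq C\bigl(u_*e^{-cs}+e^{-c\sqrt\tau}\bigr)\quad\text{on }E_i\cap\{s\leq\sqrt\tau/2\}.
\end{equation}
For $i\in I$, let $z_i$ be given by Lemma \ref{ode}. Then $z_i(0)\asymp u_*$, $|z_i'(0)|\leq Cu_*$, and $z_i\asymp1$ at the right endpoint. In particular \eqref{zlow} applies.

\emph{An upper bound.} Let $\eta$ fall from $1$ to $0$ on $[\tau/4,\tau/2]$ in the ends with $i\in I$, and on $[\sqrt\tau/2-1,\sqrt\tau/2]$ in the others. By \eqref{zlow}, \eqref{energy}, \eqref{others} and Young's inequality,
\[
c\int_0^{\tau/5}(u_*^{-1/k}+\xi)^{-n}d\xi\leq\int\eta^nu^{p+1}\leq C\tau^{1-n}.
\]
Hence $u_*\leq C\tau^{-k}$.

\emph{The profile on an end with $i\in I$.} Consider $Z(\zeta):=\tau^kz_i(\tau\zeta)$, defined on $[0,1+o(1)]$. It satisfies $Z''\asymp Z^p$, $Z(0)\leq C$ and $Z'(0)\geq-C$. The Keller--Osserman estimate bounds $Z$ by $Cd^{-k}$, where $d$ is the distance to the endpoints. By convexity, $Z$ converges in $C^1_\loc([0,1))$ to a function $Z_i\geq0$.

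Where $s/\tau$ stays in a compact subset of $(0,1)$, we have $u/Y\to\phi_i$. Indeed, translates of $u$, normalized by $Y$, subconverge to a positive solution of the linear equation on $\cC_i$. Its first Fourier coefficient is affine and positive, hence constant. Its other Fourier coefficients are then bounded combinations of real exponentials, so they vanish. Thus \eqref{z} gives the equation in
\begin{equation}\label{Z}
Z_i''=\beta\Bigl(\int_{L_i}\phi_i^{p+1}\Bigr)Z_i^p,\qquad Z_i(\zeta)\to\infty\ \text{ as }\zeta\to1.
\end{equation}
To see the blow-up, suppose that $Z_i$ is bounded. Then so is $Z_i'$. Starting from a point near $1$, the inequality $0\leq Z''\leq CZ^p$ keeps the approximating functions bounded up to their right endpoints. But there $Z\asymp\tau^k$.

Any two distinct nonnegative solutions of \eqref{Z} satisfy
\begin{equation}\label{order}
\bigl(Z_i(0)-\tilde Z_i(0)\bigr)\bigl(Z_i'(0)-\tilde Z_i'(0)\bigr)<0.
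\end{equation}
Otherwise, up to sign, their difference would be positive and increasing on $(0,1)$. However, the first integral of \eqref{Z} gives $1-\zeta=c'Z_i^{-1/k}(1+O(Z_i^{-p-1}))$, where $c'$ depends only on the equation. So $Z_i=(c'/(1-\zeta))^k+o(1)$, and the difference tends to zero as $\zeta\to1$.

\emph{Matching.} Since $Z_i\not\equiv0$, the numbers $Z_i(0)$ and $Z_i'(0)$ are not both zero. Hence $u_*\geq c\tau^{-k-1}$. The lower bounds in the lemma follow from \eqref{zlow} and tameness. By \eqref{others}, $\tilde H$ is small on the ends with $i\notin I$. For $i\in I$, \eqref{z} shows that $z_i/u_*$ converges in $C^1_\loc$ to an affine function $\gamma_i+\alpha_i\xi$. If $\alpha_i>0$, then $\tilde H$ is large on $E_i$ with coefficient $\alpha_i$. If $\alpha_i=0$, it is small with coefficient $\gamma_i$.

In the positive type, $\tilde H=\sum_{i\in I}\alpha_iH_i$, so some $\alpha_i$ is positive. For this $i$ we get $u_*\leq Cz_i'(0)\leq C\tau^{-k-1}$. Consequently $Z_i(0)=0$ for every $i\in I$. By \eqref{order}, this determines $Z_i$. Since $\tau^{k+1}u_*\alpha_i\to Z_i'(0)$, the claim holds with $c_i:=Z_i'(0)>0$.

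In the null type, $\tilde H$ is a multiple of $H_0$. So $\tau^ku\to c_0H_0$ for some $c_0\geq0$, and $Z_i(0)=c_0b_i$. Write the cutoff above as $\eta=\eta_0(s/\tau)$ on the ends with $i\in I$. Equation \eqref{St} gives
\[
\beta\int\eta H_0u^p=\int u\,(H_0\Delta\eta+2\nabla H_0\cdot\nabla\eta).
\]
Multiply by $\tau^{k+1}$. The compact part and the ends with $i\notin I$ contribute $O(1/\tau)$, by \eqref{others}. On the other ends, $\hat g$ and $H_0$ approach their limits exponentially fast in $C^1$. We obtain $\sum_Ib_i\int_0^1\eta_0Z_i''=\sum_Ib_i\int_0^1\eta_0''Z_i$, that is,
\[
\sum_{i\in I}b_iZ_i'(0)=0.
\]
If $c_0=0$, every term would be positive. By \eqref{order}, the sum is strictly decreasing in $c_0$. Hence $c_0$ is positive and uniquely determined.
\end{proof}

\begin{lemma}
If $P\geq0$ and $\nu=0$, then {\rm(iii)} and {\rm(iv)} hold.
\end{lemma}

\begin{proof}
Let $u^-$ be the function of Lemma \ref{elliptic} with all $\ell_i=\tau$ and with $\gamma$ small. By (i), \eqref{super} and the comparison principle for positive solutions of \eqref{St}, we have $f(\cdot,\tau)\geq u^-$.

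Let $u^+$ correspond to a large $\gamma$, with $\ell_i=\tau-\sqrt\tau$ for $i\in I$ and $\ell_i=\sqrt\tau$ otherwise. Put $T:=te^{-\sqrt\tau}$. For large $\tau$, the lower bounds in Lemma \ref{elliptic} give $T^{k/2}u^+\geq v_0$. Since $T\geq e^{2\ell_i}$, \eqref{rough} shows that the solution $(t'+T)^{k/2}u^+$ also dominates $v(\cdot,t')$ on the lateral boundary. At $t'=t$ we conclude that, on compact sets,
\[
u^-\leq f(\cdot,\tau)\leq(1+e^{-\sqrt\tau})^{k/2}u^+.
\]
Now $A=(2\tau)^{-k-1}$ in the positive type and $A=(2\tau)^{-k}$ in the null type. Lemmas \ref{elliptic} and \ref{linear} finish the proof.
\end{proof}

\begin{proof}[Proof of {\rm(v)} and {\rm(vi)}]
On a closing end, $e^{-\nu_i\tau}=o(A)$. This is read off from \eqref{Lambda}; in the null type with $\nu>0$, use $A\geq e^{-\nu\tau/p}$. Apply Lemma \ref{squeeze}(II) with $b=d_i$. As $\tau\to\infty$, the ratio $f/\Phi$ tends to
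\[
\frac{e^{\nu_i\ell}H(\ell,\cdot)}{d_i\phi_i}\ \text{ on }\{s=\ell\},\qquad
\frac{e^{\nu_i\ell}W_i(-\ell,\cdot)}{a_i\phi_i}\ \text{ on }\{s=\tau-\ell\}.
\]
Both tend to $1$ as $\ell\to\infty$, which proves (v).

Property (vi) follows from (iii) where $s$ is bounded, and from (i) where $\tau-s$ is bounded. In between, it follows from (v) on closing ends. If $\mu>0$, other ends occur only in the positive type, and there we use \eqref{global}.
\end{proof}

This completes the proof of Theorem \ref{pde}.

\section{From the conformal factor to the metric}\label{geometry}

Define $g_t$ by \eqref{gv}. The factor $c_*$ in the time variable changes $\Lambda$ and $\rho_i$ asymptotically by positive constants. We suppress it except when computing $\scal(g_\infty)$.

\subsection{Proof of (1), (2) and (4)}
By (i), each $g_t$ is uniformly equivalent to $g_0$, so it is complete. A Yamabe flow preserves the conformal class, so Theorem \ref{unique} gives uniqueness, both on $M$ and on the cones. Statement (4) is (ii) in the coordinate $r=e^s$.

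By (iii), $\Lambda^{-1}g_t$ tends to a positive multiple of $H^{2/k}\hat g$. This metric is scalar flat when $PH=0$. In the negative type, $g_\infty=c_*U^{2/k}\hat g$, and \eqref{St} gives
\[
\scal(g_\infty)=-\frac{4(n-1)}{n-2}\,\frac{\beta}{c_*}=-1.
\]

\subsection{Proof of (3)}
On a closing end, $H^{1/k}\asymp e^{-\nu_is/k}$ by (iv), so the rays $s\mapsto(s,y)$ have finite length. On any other end, $H^{1/k}\geq c/s$, so every path going to infinity in that end has infinite length.

\subsection{Proof of (5)}
Define $s_i=\log r_i(t)$ by $d_iAe^{-\nu_is_i}=a_ie^{\nu_i(s_i-\tau)}$. Since $e^{-\nu_i\tau}\ll A\leq1$, both $s_i$ and $\tau-s_i$ tend to infinity. Also $\rho_i^k=t^{k/2}(Ae^{-\nu_i\tau})^{1/2}$. Hence (v) gives
\[
\rho_i^{-k}v(s_i+\sigma,y,t)\to2\sqrt{a_id_i}\,\cosh(\nu_i\sigma)\phi_i(y)
\]
locally uniformly. By (v) and (R), the convergence holds in $C^2_\loc$.

The limit is annihilated by the conformal Laplacian of $\cC_i$, so \eqref{neck} is scalar flat. It is complete, it has two ends, and its balls of large radius $R$ have volume $\asymp R^n$. It is not flat, since by the splitting theorem a complete flat manifold with two ends has linear volume growth. Therefore $\sup_M|\Rm(g_t)|\geq c\rho_i^{-2}$. As $\rho_i^2=o(t)$, we get $t\sup_M|\Rm(g_t)|\to\infty$.

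Suppose now that $\mu>0$ and that $\mu_i$ is maximal. By (i), (iii) and (vi), the hypothesis of (R) holds about every point $x$, with $\lambda=v(x,t)$ and uniform constants. Thus $|\Rm(g_t)|\leq Cv^{-2/k}$ on $M$. The same estimates and the inequality of the arithmetic and geometric means give $f\geq c(Ae^{-\nu_i\tau})^{1/2}$ on $M$. This says that $v\geq c\rho_i^k$, so $|\Rm(g_t)|\leq C\rho_i^{-2}$. Theorem \ref{main} is proved.

\subsection{Failure of convergence without a decay rate}\label{sharp}
On the standard cylinder $\R\times S^{n-1}$, the functions $S_c:=e^{-ks}+ce^{ks}$ are stationary solutions. Consider the initial value $e^{-ks}+\omega(s)e^{ks}$, where $\omega$ is smooth, $1\leq\omega\leq2$, and $\omega=1$ for $s\leq0$. There is a solution between $S_1$ and $S_2$. It is unique by Theorem \ref{unique}. By compactness, it depends continuously on $\omega$ in the local smooth topologies.

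If $\omega=c$ for large $s$, the metric is asymptotically conical and of positive type, with two Euclidean ends. The expanders are then static, and Lemma \ref{positive} gives $v\to S_c$.

We construct $\omega_j$ inductively. Suppose that $\omega_j=c_j\in\{1,2\}$ for large $s$. Choose $t_j\geq j$ such that $|v(\cdot,t_j)-S_{c_j}|<1/j$ on $\{|s|\leq1\}$. Obtain $\omega_{j+1}$ by a transition to the other constant, located beyond $s=j$ and beyond all earlier transitions, with its first four derivatives smaller than $1/j$. Place it so far out that the strict inequalities at $t_1,\dots,t_j$ persist.

For $\omega:=\lim\omega_j$, the initial metric satisfies \eqref{AC} with $o(r^{-j})$ on the right, where $r=\omega^{1/k}e^s$ on one end and $r=e^{-s}$ on the other. Its conformal factor accumulates at both $S_1$ and $S_2$ on $\{|s|\leq1\}$. These functions are not proportional. Hence no rescaling of this flow converges to a Riemannian metric.

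\end{document}
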